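\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{A short proof of the mean field limit of vortex filaments\\ for the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessaih, Coghi and Flandoli obtained the solutions of the 3D Euler equations with
vorticity in $H^s$, $s>3/2$, as limits of finite families of vortex filaments with
mollified interaction. We give a short proof of their theorem, in which the filaments are
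compared directly with the Euler solution by a linear Gronwall inequality in
$L^1\cap L^p$. The proof yields a rate of convergence, and it only requires the initial
error to be $o(\delta^4)$, where $\delta$ is the mollification length.
\end{abstract}

\section{Introduction}

In \cite{BCF1}, Bessaih, Coghi and Flandoli developed a mean field theory for curves
interacting through a smooth kernel, in analogy with Dobrushin's theory for particles
\cite{Dob}. In \cite{BCF2} they let the kernel approach the Biot-Savart kernel as the
number of curves grows, and obtained the Euler equations in the limit. The purpose of this
note is to give a simpler proof of that result, \cite[Theorem 13]{BCF2}.

The limit problem is the vorticity equation in $\R^3$,
\begin{equation}\label{euler}
\partial_t\xi+(v\cdot\nabla)\xi=(\xi\cdot\nabla)v,\qquad v=K*\xi,\qquad
K(x)h=\frac{\Gamma}{4\pi}\frac{x}{|x|^3}\times h ,
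\end{equation}
where $\Gamma\neq0$ is a normalizing constant. Let $K^\delta$ be a mollification of $K$ at
scale $\delta$. Given real weights $\alpha^N_j$, the filaments are curves
$\gamma^1_t,\dots,\gamma^N_t:[0,1]\to\R^3$, closed or not, which solve
\begin{equation}\label{filaments}
\partial_t\gamma^i_t(\sigma)=\sum_{j=1}^N\alpha_j^N\int_0^1
K^\delta\big(\gamma^i_t(\sigma)-\gamma^j_t(\sigma')\big)\,
\partial_{\sigma'}\gamma^j_t(\sigma')\,d\sigma' .
\end{equation}
Their vorticity is the $1$-current $\xi^{N,\delta}_t=J(\gamma_t)$, where, for a test field
$\theta$,
\begin{equation}\label{current}
J(\gamma)(\theta)=\sum_{j=1}^N\alpha_j^N\int_0^1
\theta(\gamma^j(\sigma))\cdot\partial_\sigma\gamma^j(\sigma)\,d\sigma .
\end{equation}
The theorem of \cite{BCF2} says that $\xi^{N,\delta_N}_t\to\xi_t$, uniformly in time, in the
dual bounded Lipschitz norm $\|\cdot\|$, provided that $\delta_N\to0$ and
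$C_{\delta_N,R}\|\xi^N_0-\xi_0\|\to0$. Here $\xi_0^N$ is the initial current, $R$ bounds the
initial masses, and $C_{\delta,R}$ is an explicit constant, doubly exponential in a power of
$1/\delta$.

The argument in \cite{BCF2} follows the two-step scheme of Marchioro and Pulvirenti
\cite{MP} and passes through the mollified Euler equations. It uses global existence for
the mollified dynamics, $H^s$ bounds uniform in $\delta$ (through the Kato-Ponce commutator
estimate), an $L^2$ estimate for the limit $\delta\to0$, and Lipschitz dependence on the
initial current for fixed $\delta$. None of these four steps is needed here, and no result
of \cite{BCF1,BCF2} is used. Apart from elementary inequalities and Picard's theorem, we
rely on Sobolev embeddings and on the $L^q$ boundedness of the Riesz transforms.

The idea is the following. If $\varphi_t$ is the flow that carries the filaments, then
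\begin{equation}\label{splitting}
\xi^{N,\delta}_t-\xi_t=\varphi_{t\sharp}(\xi^N_0-\xi_0)
+\big(\varphi_{t\sharp}\xi_0-\xi_t\big).
\end{equation}
As long as the velocity gradient is bounded, the first term is a small measure, merely
transported by the flow. The second is a function, which satisfies a linear Gronwall
inequality in $L^1\cap L^p$ with a source of order $\delta$. Recovering the velocity
gradient in $L^\infty$ costs a factor $\delta^{-3/p}$, so the argument closes for $p>3$.
Such a $p$ is available precisely because $s>3/2$. The $L^1$ part of the estimate then gives
the convergence in $\|\cdot\|$.

This strategy comes from the numerical analysis of vortex methods. Estimating an error in an
integral norm, and closing a continuation argument at the price of a negative power of
$\delta$, is the method of Beale and Majda \cite{BM}; see also \cite{Beale}, and
\cite{Greengard} for discretized filaments. The closest work in method is Cottet's
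\cite{Cottet}, where the discrete vorticity is treated as a weak solution of the transport
and stretching equation. The idea of separating the transported initial error from the error
due to the velocity belongs to that approach. Those works concern smooth solutions and
numerical discretizations of the data. What we add is a pair of norms in which the method
closes in a few lines, for arbitrary initial currents, for every $s>3/2$, and with no moment
condition on the mollifier.

The main result is Theorem \ref{main}. It replaces $C_{\delta,R}$ by $\delta^{-4}$, gives a
rate, and holds on any compact time interval on which the $H^s$ solution exists. It requires
neither a uniform bound on the masses of the filaments nor a mollifier with compactly
supported Fourier transform. Section \ref{notations} fixes the notation. Section
\ref{lagrangian} contains the estimates on the kernel and on the flow. In Section
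\ref{meanfield} we prove the theorem and deduce the statement of \cite{BCF2} from it.

\section{Notations and definitions}\label{notations}

\subsection{Spaces of functions}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and $q'$ for the conjugate exponent.
Vectors and tensors carry the Euclidean norm, and $C^k_b$ is the space of fields with bounded
continuous derivatives up to order $k$. Fix $s>3/2$, and then $p\in(3,\infty)$ with
$s\ge 5/2-3/p$. Set
\[
X=L^1\cap L^p,\qquad Y=W^{1,2}\cap W^{1,p},
\]
each with the sum of the two norms. Then $X\subset L^2$ and, by the Sobolev embeddings,
$H^s\subset Y\subset C_b^0$. The bracket $B(f,w)=(f\cdot\nabla)w-(w\cdot\nabla)f$ satisfies
\begin{equation}\label{bracket}
\|B(f,w)\|_X\le C\|f\|_Y\|w\|_Y .
\end{equation}
Indeed, each of the two products is estimated in $L^1$ by the Cauchy-Schwarz inequality, and
in $L^p$ by placing the undifferentiated factor in $L^\infty$.

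We always take $0<\delta\le1$, and we put
\[
[b]_\delta=\|Db\|_\infty+\delta\|D^2b\|_\infty .
\]
Constants denoted by $C$ never depend on $\delta$, on $N$, or on the filaments.

\subsection{Spaces of measures and push-forward}

Let $\mathcal M$ be the space of finite $\R^3$-valued Borel measures on $\R^3$. We write
$\mu(\theta)=\int\theta\cdot d\mu$ and
\[
\|\mu\|=\sup\{\mu(\theta):\ \|\theta\|_\infty+\Lip(\theta)\le1\}.
\]
A field $f\in L^1$ is identified with $f\,dx$, so that $\|f\|\le\|f\|_1$.

A divergence free field $b\in C([0,\tau];C^1_b)$ has a flow $\varphi_t$ of volume preserving
diffeomorphisms, with $\partial_tD\varphi_t=Db_t(\varphi_t)D\varphi_t$. The push-forward of
$\mu\in\mathcal M$ is defined by
\[
(\varphi_{t\sharp}\mu)(\theta)=\mu\big(D\varphi_t^{T}\,\theta\circ\varphi_t\big).
\]
For $f\in X$, a change of variables gives
$(\varphi_{t\sharp}f)\circ\varphi_t=D\varphi_t\,f$. In particular $\varphi_{t\sharp}f$ is
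bounded in $X$ for $t\in[0,\tau]$.

\section{Mollified Lagrangian dynamics}\label{lagrangian}

\subsection{The mollified kernel}

Let $\rho$ be any Schwartz function with $\int\rho=1$, and set
$\rho^\delta=\delta^{-3}\rho(\cdot/\delta)$ and $K^\delta=\rho^\delta*K$. Since
$K*f=-\Gamma\operatorname{curl}(-\Delta)^{-1}f$, the fields $K*f$ and $K^\delta*\mu$ are
divergence free, and the entries of $D(K*f)$ are linear combinations of second order Riesz
transforms of $f$. These are bounded on $H^s$ by Plancherel's theorem, and on $L^q$ for
$1<q<\infty$ by the Calder\'on-Zygmund theorem \cite[Chapters II and III]{Stein}.

\begin{lemma}\label{kernel}
For $f\in X$ and $b\in C^1_b\cup Y$ we have
\begin{align}
\|K*f\|_Y&\le C\|f\|_X,\label{BS}\\
\|D^kK^\delta\|_q&=c_{k,q}\,\delta^{-2-k+3/q}
 &&(k\ge0,\ 2\le q\le\infty),\label{scaling}\\
[\rho^\delta*b]_\delta&\le C\delta^{-3/q}\|Db\|_q
 &&(q=p,\infty),\label{inverse}\\
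\|\rho^\delta*b-b\|_Y&\le C\delta\|Db\|_Y,\label{consistency}
\end{align}
with $0<c_{k,q}<\infty$. The last two bounds are meant for finite right-hand sides.
\end{lemma}

\begin{proof}
The kernel $K$ is integrable on the unit ball, and belongs to $L^q$ outside it for
$2\le q\le\infty$. For these $q$, Young's inequality gives
$\|K*f\|_q\le C(\|f\|_q+\|f\|_1)$. Together with the Calder\'on-Zygmund bound, this proves
\eqref{BS}. It also shows that $D^kK^1=K*D^k\rho\in L^q$, and \eqref{scaling} follows from
$K^\delta=\delta^{-2}K^1(\cdot/\delta)$. We have $c_{k,q}>0$ because $K^1$ is a nonzero
element of $L^2$, hence not a polynomial.

Estimate \eqref{inverse} is H\"older's inequality, since
$\|\rho^\delta\|_{q'}+\delta\|\nabla\rho^\delta\|_{q'}=C\delta^{-3/q}$. For
\eqref{consistency}, integrate $\|b(\cdot-y)-b\|_Y\le|y|\,\|Db\|_Y$ against
$|\rho^\delta(y)|\,dy$.
\end{proof}

\subsection{The filament system}

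By \eqref{scaling}, for fixed $\delta$ the map $\mu\mapsto K^\delta*\mu$ is bounded from
$(\mathcal M,\|\cdot\|)$ to every $C^k_b$. The following notion, taken from \cite{BCF1}, is
therefore meaningful.

\begin{definition}
A \emph{Lagrangian solution} is a continuous path $t\mapsto\mu_t$ in
$(\mathcal M,\|\cdot\|)$ such that $\mu_t=\varphi_{t\sharp}\mu_0$, where $\varphi$ is the
flow of $u_t=K^\delta*\mu_t$.
\end{definition}

\begin{lemma}\label{ode}
For every initial datum in $E=W^{1,1}([0,1];\R^3)^N$, system \eqref{filaments} has a unique
maximal solution $\gamma\in C^1([0,T^*);E)$, and $\mu_t=J(\gamma_t)$ is a Lagrangian
solution. If $T^*<\infty$, then $\|Du_t\|_\infty$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
Since $W^{1,1}([0,1])\subset L^\infty$, formula \eqref{current} shows that
$J:E\to(\mathcal M,\|\cdot\|)$ is Lipschitz on bounded sets. Hence so is
$\gamma\mapsto K^\delta*J(\gamma)\in C^2_b$, and so is the right-hand side
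$\big((K^\delta*J(\gamma))\circ\gamma^i\big)_i\in E$ of \eqref{filaments}. Picard's theorem
gives a unique maximal solution, which is unbounded in $E$ if $T^*<\infty$.

The system reads $\partial_t\gamma^i_t=u_t(\gamma^i_t)$. Thus
$\gamma^i_t=\varphi_t\circ\gamma^i_0$, and the chain rule gives
$\mu_t=\varphi_{t\sharp}\mu_0$. Finally, suppose that $T^*<\infty$ and $\|Du_t\|_\infty\le L$.
Then $|\partial_\sigma\gamma^i_t|\le e^{LT^*}|\partial_\sigma\gamma^i_0|$. By
\eqref{filaments} the speeds $|\partial_t\gamma^i_t|$ are bounded too, so $\gamma_t$ is
bounded in $E$, a contradiction.
\end{proof}

\subsection{Properties of the flow}

The next lemma controls the first term of \eqref{splitting}.

\begin{lemma}\label{flow}
Let $0\le\tau\le T$, and let $b\in C([0,\tau];C^2_b)$ be divergence free, with
$[b_t]_\delta\le L$ for $t<\tau$. Let $\varphi$ be its flow, $\nu_0\in\mathcal M$ and
$\nu_t=\varphi_{t\sharp}\nu_0$. Then, for $t\le\tau$,
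\[
\|\nu_t\|\le C\delta^{-1}\|\nu_0\|,\qquad
\|K^\delta*\nu_t\|_Y\le C\delta^{-4+3/p}\|\nu_0\|,\qquad
[K^\delta*\nu_t]_\delta\le C\delta^{-4}\|\nu_0\|,
\]
where $C$ depends only on $L,T,\Gamma,\rho,p$.
\end{lemma}

\begin{proof}
Differentiating the equation of the flow in space gives
\[
|\partial_tD\varphi_t|\le L|D\varphi_t|,\qquad
|\partial_tD^2\varphi_t|\le L|D^2\varphi_t|+L\delta^{-1}|D\varphi_t|^2 .
\]
Hence $\|D\varphi_t\|_\infty\le C$ and $\|D^2\varphi_t\|_\infty\le C\delta^{-1}$. By the
definition of the push-forward,
\begin{equation}\label{test}
|\nu_t(\theta)|\le C\|\nu_0\|\big(\delta^{-1}\|\theta\|_\infty+\Lip(\theta)\big),
\end{equation}
which is the first claim.

Let $G$ be a partial derivative of $K^\delta$ of order $k\le2$, let $q\in\{2,p,\infty\}$, and
let $g$ be a continuous compactly supported field with $\|g\|_{q'}\le1$. Then
\[
\int g\cdot(G*\nu_t)\,dx=\nu_t(\theta),\qquad \theta(y)=\int G(x-y)^Tg(x)\,dx .
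\]
By H\"older's inequality, $\|\theta\|_\infty\le\|G\|_q$ and $\Lip(\theta)\le\|DG\|_q$. From
\eqref{test} and \eqref{scaling}, taking the supremum over $g$, we obtain
\[
\|D^kK^\delta*\nu_t\|_q\le C\delta^{-3-k+3/q}\|\nu_0\|.
\]
The cases $k\le1$, $q\in\{2,p\}$ give the second claim. The cases $k\in\{1,2\}$, $q=\infty$
give the third.
\end{proof}

\section{Mean field result for the 3D Euler equations}\label{meanfield}

\subsection{The Euler solution}

From now on $\xi\in C([0,T];H^s)$ is a given solution of \eqref{euler} with $\xi_0\in L^1$.
(For the local theory of \eqref{euler} see \cite{MB}.) Constants may depend on $T$, $\Gamma$,
$\rho$, $s$, $p$ and $\sup_t\|\xi_t\|_{H^s}$.

Since $K\in L^1+L^2$ and $H^s\subset L^\infty\cap L^2$, we have $v\in C([0,T];C^0_b)$.
Moreover $Dv\in C([0,T];H^s)$. Therefore $v\in C([0,T];C^1_b)$ and
\begin{equation}\label{regularity}
\|\xi_t\|_Y+\|Dv_t\|_Y+\|Dv_t\|_\infty\le C,\qquad t\in[0,T].
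\end{equation}
The second term of \eqref{splitting} is controlled by a perturbed form of Cauchy's vorticity
formula.

\begin{lemma}\label{cauchy}
Let $0\le\tau\le T$, and let $b\in C([0,\tau];C^1_b)$ be divergence free, with
$\|Db_t\|_\infty\le L$ for $t<\tau$ and with flow $\varphi$. Then, for $t\le\tau$,
\[
\|\varphi_{t\sharp}\xi_0-\xi_t\|_X\le e^{LT}\int_0^t\|B(\xi_r,b_r-v_r)\|_X\,dr .
\]
\end{lemma}

\begin{proof}
By \eqref{euler}, $\partial_t\xi\in C([0,T];L^2)$, so $\xi$ is a continuous function in
$H^1((0,T)\times\R^3)$. The chain rule for Sobolev functions applies to the $C^1$
diffeomorphism $(t,x)\mapsto(t,\varphi_t(x))$. Thus, for almost every $x$, the map
$t\mapsto\xi_t(\varphi_t(x))$ is absolutely continuous, with
\[
\partial_t(\xi_t\circ\varphi_t)
=\big((\xi_t\cdot\nabla)v_t+((b_t-v_t)\cdot\nabla)\xi_t\big)\circ\varphi_t .
\]
Consequently
$h_t=(\varphi_{t\sharp}\xi_0-\xi_t)\circ\varphi_t=D\varphi_t\,\xi_0-\xi_t\circ\varphi_t$
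solves
\[
\partial_th_t=Db_t(\varphi_t)\,h_t+B(\xi_t,b_t-v_t)\circ\varphi_t,\qquad h_0=0 .
\]
It follows that $|h_t|\le e^{LT}\int_0^t|B(\xi_r,b_r-v_r)|\circ\varphi_r\,dr$ almost
everywhere. Take the $L^1$ and $L^p$ norms, recalling that the flow preserves volume.
\end{proof}

The choice $b=v$ shows that $\xi_t$ is the push-forward of $\xi_0\in X$ by the flow of $v$.
In particular $\xi_t$ is bounded in $X$ on $[0,T]$.

\subsection{Stability}

\begin{proposition}\label{stability}
There are constants $c\in(0,1]$, $L$ and $C$ with the following property. Let $\mu$ be a
Lagrangian solution on $[0,\tau]\subset[0,T]$, and assume that
\[
\delta\le c,\qquad \varepsilon:=\|\mu_0-\xi_0\|\le c\,\delta^4 .
\]
Then, for all $t\le\tau$,
\[
[u_t]_\delta\le L,\qquad
\|\mu_t-\xi_t\|\le C\big(\delta+\delta^{-4+3/p}\varepsilon\big).
\]
\end{proposition}

\begin{proof}
By \eqref{inverse} with $q=\infty$ and \eqref{regularity}, we can fix $L$ such that
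$[\rho^\delta*v_t]_\delta\le L-1$ for all $t$ and $\delta$. The function
$t\mapsto[u_t]_\delta$ is continuous. Let $t_*$ be the first time in $[0,\tau]$ at which
$[u_t]_\delta\ge L$, and let $t_*=\tau$ if there is no such time. Lemmas \ref{flow} and
\ref{cauchy} apply to $b=u$ on $[0,t_*]$, even if $t_*=0$. For $t\le t_*$ put
\[
\nu_t=\varphi_{t\sharp}(\mu_0-\xi_0),\qquad f_t=\varphi_{t\sharp}\xi_0-\xi_t,\qquad
a=\delta+\delta^{-4+3/p}\varepsilon .
\]
Then $\mu_t=\xi_t+f_t+\nu_t$, and therefore
\begin{equation}\label{velocity}
u_t=\rho^\delta*v_t+\rho^\delta*(K*f_t)+K^\delta*\nu_t .
\end{equation}
We use this identity twice.

First, subtract $v_t$ and take the norm in $Y$. The three terms are estimated, in order, by
\eqref{consistency} and \eqref{regularity}, by Young's inequality and \eqref{BS}, and by
Lemma \ref{flow}. This gives $\|u_t-v_t\|_Y\le C(a+\|f_t\|_X)$. By Lemma \ref{cauchy},
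\eqref{bracket} and \eqref{regularity},
\[
\|f_t\|_X\le C\int_0^t\big(a+\|f_r\|_X\big)\,dr .
\]
Both $\varphi_{t\sharp}\xi_0$ and $\xi_t$ are bounded in $X$, so Gronwall's lemma applies and
yields
\begin{equation}\label{gronwall}
\|f_t\|_X\le Ca,\qquad t\le t_* .
\end{equation}

Second, take the seminorm $[\,\cdot\,]_\delta$ in \eqref{velocity}. For the middle term use
\eqref{inverse} with $q=p$, \eqref{BS} and \eqref{gronwall}. For the last term use Lemma
\ref{flow}. We get, for $t\le t_*$,
\[
[u_t]_\delta\le L-1+C\delta^{-3/p}a+C\delta^{-4}\varepsilon
\le L-1+C\big(c^{1-3/p}+c\big),
\]
with $C$ independent of $c$. Since $p>3$, we may fix $c$ so small that the right-hand side
is less than $L$. Then $[u_{t_*}]_\delta<L$, so the level $L$ is never reached and
$t_*=\tau$. Finally, by \eqref{gronwall} and Lemma \ref{flow},
\[
\|\mu_t-\xi_t\|\le\|f_t\|_1+\|\nu_t\|\le Ca+C\delta^{-1}\varepsilon\le Ca ,
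\]
and the proof is complete.
\end{proof}

\subsection{Mean field result}

\begin{theorem}\label{main}
Let $s>3/2$, let $p\in(3,\infty)$ satisfy $s\ge5/2-3/p$, and let $\xi\in C([0,T];H^s)$ solve
\eqref{euler} with $\xi_0\in L^1$. For each $N$, let $\xi^N_0$ be the current \eqref{current}
of $N$ curves of class $W^{1,1}$. Assume that
\begin{equation}\label{hypothesis}
\delta_N\to0,\qquad \delta_N^{-4}\|\xi^N_0-\xi_0\|\to0 .
\end{equation}
Then, for all large $N$, the solution of \eqref{filaments} with $\delta=\delta_N$ exists on
$[0,T]$, and
\[
\sup_{t\in[0,T]}\|\xi^{N,\delta_N}_t-\xi_t\|
\le C\Big(\delta_N+\delta_N^{-4+3/p}\|\xi^N_0-\xi_0\|\Big)\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
Let $T^*$ be the maximal time given by Lemma \ref{ode}. For large $N$, Proposition
\ref{stability} applies to $\mu=\xi^{N,\delta_N}$ on every interval $[0,\tau]$ with
$\tau<T^*$ and $\tau\le T$. If $T^*\le T$, it gives $\|Du_t\|_\infty\le L$ on $[0,T^*)$,
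contrary to Lemma \ref{ode}. Hence $T^*>T$, and we may take $\tau=T$.
\end{proof}

It remains to compare \eqref{hypothesis} with the assumption of \cite{BCF2}. The constant
defined in the proof of \cite[Lemma 12]{BCF2} is
\[
C_{\delta,R}=\big(TR\,C^{(2)}_\delta+2\big)\exp\big(2TR\,C^{(1)}_\delta+TC^*\big),\qquad
C^{(m)}_\delta=\|D^mK^\delta\|_\infty+\|D^{m+1}K^\delta\|_\infty ,
\]
where $C^*=C^*(\delta,R,T)$ is nonnegative.

\begin{corollary}[{\cite[Theorem 13]{BCF2}}]\label{original}
Let $\xi\in C([0,T];H^s)$, $s>3/2$, solve \eqref{euler}, and let $\xi_0$ and the filament
currents $\xi_0^N$ have total variation at most $R$. If $\delta_N\to0$ and
$C_{\delta_N,R}\|\xi^N_0-\xi_0\|\to0$, then
\[
\lim_{N\to\infty}\sup_{t\in[0,T]}\|\xi^{N,\delta_N}_t-\xi_t\|=0 .
\]
\end{corollary}

\begin{proof}
The bound on the total variation gives $\xi_0\in L^1$. By \eqref{scaling},
\[
C_{\delta,R}\ge TR\,\|D^2K^\delta\|_\infty=TR\,c_{2,\infty}\,\delta^{-4},
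\]
so \eqref{hypothesis} holds and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The corollary remains true if $C_{\delta,R}$ is read as any Lipschitz constant, for
$\|\cdot\|$ and uniformly on $[0,T]$, of the solution map of the mollified dynamics on data
of total variation at most $R$. Indeed, Proposition \ref{stability} with $\mu_0=\xi_0$ shows
that the Lagrangian solution starting from $\xi_0$ stays within $C\delta$ of $\xi$, and the
triangle inequality concludes.
\end{remark}

\end{document}
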